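\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,mathtools,tikz-cd}
\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{thmX}{Theorem}
\renewcommand{\thethmX}{\Alph{thmX}}
\newtheorem{corX}[thmX]{Corollary}
\newtheorem{theorem}[subsubsection]{Theorem}
\newtheorem{prop}[subsubsection]{Proposition}
\newtheorem{lem}[subsubsection]{Lemma}
\newtheorem{cor}[subsubsection]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[subsubsection]{Definition}
\newtheorem*{assSym}{Assumption Sym}
\numberwithin{equation}{section}

\newcommand{\kk}{\Bbbk}
\newcommand{\Qb}{\mathbf{Q}}
\newcommand{\Cb}{\mathbf{C}}
\newcommand{\Gm}{\mathbf{G}_m}
\newcommand{\Ht}{\mathrm{H}}
\newcommand{\Hl}{\mathcal{H}}
\newcommand{\Wl}{\mathcal{W}}
\newcommand{\ak}{\mathfrak{a}}
\newcommand{\bk}{\mathfrak{b}}
\newcommand{\ck}{\mathfrak{c}}
\newcommand{\gk}{\mathfrak{g}}
\newcommand{\tk}{\mathfrak{t}}
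\newcommand{\pt}{\mathrm{pt}}
\newcommand{\GL}{\mathrm{GL}}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Frac}{Frac}

\begin{document}

\title{Twisted Yangians from orthosymplectic cohomological Hall modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
DeHority and Latyntsev showed that the critical cohomology of a stack of orthosymplectic objects is a twisted Yetter--Drinfeld module over the cohomological Hall algebra. For every quiver with potential and duality, we promote this structure to a rational solution of the reflection equation. When the quiver is symmetric, the coinvariants of the vertex coaction generate the Hall module and form a representation of the twisted Yangian. No stability condition or resolution of singularities is used. In particular, the twisted affine Yangian of $\mathfrak{gl}_1$ acts on a generating subspace of the homology of the singular stacks of orthogonal and symplectic instantons on the plane.
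\end{abstract}

\maketitle
\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

\noindent A hyperbolic summand $a\oplus\bar a$ of a quadratic space has two isotropic halves. When it is part of the framing of a quiver, it therefore gives two \textit{parabolic inductions} with a common target:
\begin{center}
\begin{tikzcd}[row sep=14pt,column sep=14pt]
H_a\otimes M_w \ar[rd] & & H_{\bar a}\otimes M_w \ar[ld]\\
& M_{a\oplus w\oplus\bar a} &
\end{tikzcd}
\end{center}
In this paper we show that both arrows become isomorphisms once the tensor products are taken over the cohomological Hall algebra and the equivariant parameter of $a$ is inverted. Their ratio is a \textit{$K$-matrix}. The main idea is that the twisted Yetter--Drinfeld identity of \cite{DL} computes the inverses of these arrows.

\subsection{Hall modules and the reflection equation}

\subsubsection{} Let $Q$ be a quiver with a potential $W$ and a duality $\tau$. Write $A$ for its cohomological Hall algebra (CoHA), $H_a$ for the critical cohomology of the stack of representations with framing $a$, and $M_w$ for that of the stack of self-dual representations with self-dual framing $w$. These are equivariant for a torus $T$, which may be trivial, and are taken over $\kk=\Frac\Ht_T(\pt)$. We write $a(u)$ for the framing $a$ scaled with weight $u$, and $\bar a$ for its dual.

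DeHority and Latyntsev \cite[Theorems A and B]{DL} prove that $M_w$ is a module and a vertex comodule over $A$, and that these structures satisfy a twisted Yetter--Drinfeld identity. The braidings in that identity are abelian: they multiply by tautological classes, after a flip or an application of $\tau$. Hennecart \cite{He2} has extended the identity to all connected reductive groups, and Bu and Hennecart \cite{BH} have proved a version for sheaves on smooth stacks. We strengthen it in a different direction, by constructing a nonabelian braiding.

\begin{thmX}\label{thmX:Fusion} \emph{(Theorems \ref{thm:Fusion} and \ref{thm:Reflection})}
For any quiver with potential and duality, the Hall products induce isomorphisms over $\kk(u)$
$$H_{a(u)}\otimes_A H_b\ \simeq\ H_{a(u)\oplus b},\hspace{12mm} H_{a(u)}\otimes_A M_w\ \simeq\ M_{a(u)\oplus w\oplus\bar a(-u)}.$$
The resulting $A$-linear isomorphisms
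\begin{align*}
R_{ab}(u-v)\ &:\ H_{a(u)}\otimes_AH_{b(v)}\ \to\ H_{b(v)}\otimes_AH_{a(u)},\\
K_a(u)\ &:\ H_{a(u)}\otimes_AM_w\ \to\ H_{\bar a(-u)}\otimes_AM_w
\end{align*}
satisfy the Yang--Baxter equation, the relation $K_{\bar a}(-u)K_a(u)=1$, and the reflection equation
\begin{equation}\label{eqn:RE}
R_{\bar b\bar a}(u-v)\,K_a(u)\,R_{a\bar b}(u+v)\,K_b(v)\ =\ K_b(v)\,R_{b\bar a}(u+v)\,K_a(u)\,R_{ab}(u-v).
\end{equation}
\end{thmX}

\subsection{Twisted Yangians}

\subsubsection{} Suppose now that the quiver is symmetric, in the sense of Assumption Sym in section \ref{sec:Coinvariants}. This covers every duality that fixes all vertices, and all tripled quivers whose duality preserves the symplectic form. The \textit{coinvariants} of the vertex coaction are
$$V_w\ =\ \{m\in M_w\ :\ \Delta(z)m=1\otimes m+O(z^{-1})\},$$
and we define $F_a\subseteq H_a$ in the same way. The space $F_a$ is the cohomology of the quiver variety, and $R$ restricts on $F_a\otimes F_b$ to the $R$-matrix of stable envelopes \cite{MO,COZZ1}; see \ref{sssec:Comparison}. The \textit{twisted Yangian} is the reflection equation algebra of this $R$-matrix.

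\begin{thmX}\label{thmX:Yangian} \emph{(Corollary \ref{cor:Generation} and Theorem \ref{thm:Yangian})}
Let $Q$ be symmetric, with any invariant potential.
\begin{enumerate}
\item The coinvariants $V_w$ generate $M_w$ as a module over the CoHA.
\item The $K$-matrices restrict to $F_a\otimes V_w$, and make $V_w$ a module over the twisted Yangian.
\item The Hall action is an isomorphism of twisted Yangian modules over $\kk(v)$
$$F_b(v)\otimes V_w\ \simeq\ V_{b(v)\oplus w\oplus\bar b(-v)},$$
where the left side is a module through the coideal structure.
\end{enumerate}
\end{thmX}

A relation between Hall modules and twisted Yangians was predicted on physical grounds in \cite[\S0.5]{DL}. Twisted Yangian actions were constructed by Li \cite{Li} and Nakajima \cite{Na} on \textit{smooth} fixed loci of involutions of finite type quiver varieties. In the introduction to \cite{Na}, Nakajima raises the singular case as an open problem and notes that the link with \cite{DL} is unclear. Theorem \ref{thmX:Yangian} supplies such a link, and it applies to singular stacks which have no generic stability condition.

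\subsubsection{Construction sketch} The maps of Theorem \ref{thmX:Fusion} are surjective because certain Euler classes have no common zero. For injectivity we compose them with a coaction. The Yetter--Drinfeld identity shows that the composite is unitriangular, as in the fundamental theorem of Hopf modules. In the symmetric case the abelian braidings tend to $\pm1$ at infinity, and Theorem \ref{thmX:Yangian} follows by comparing leading terms.

Several ideas come from earlier work. Botta \cite{Bo}, Botta--Davison \cite{BD} and Cao--Okounkov--Zhou--Zhou \cite{COZZ1,COZZ2} relate stable envelopes of quiver varieties to Hall induction. Subspaces cut out by degree bounds appear in \cite{AO,DM}. Our proof of generation is a leading term argument of the kind used for cohomological integrality in \cite{He1}; see \cite{BDIKP} for the corresponding decomposition in terms of BPS cohomology. Deducing \eqref{eqn:RE} from the chambers of a rank two torus follows \cite{Ch,Li}.

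\subsection{Orthosymplectic instantons}

\subsubsection{} For the tripled Jordan quiver, $M_w$ is the Borel--Moore homology of the ADHM stack of orthogonal or symplectic instantons on $\mathbf A^2$. Let $F$ be the Fock space $\bigoplus_n\Ht_T(\mathrm{Hilb}^n\mathbf A^2)\otimes\kk$.

\begin{corX}\label{corX:ADHM} \emph{(Section \ref{sec:ADHM})}
The homology of the stack of $\mathrm{SO}_n$ or $\mathrm{Sp}_n$ instantons is generated over the CoHA by a module $V_w$ over the twisted affine Yangian of $\mathfrak{gl}_1$. Over the field of flavour parameters $u_1,\dots,u_r$, where $r=\lfloor n/2\rfloor$, we have
$$V_w\ \simeq\ F(u_1)\otimes\cdots\otimes F(u_r)\otimes V_{w_0},\hspace{12mm}\dim w_0=n-2r.$$
\end{corX}

Reflection equations for the Fock space were studied algebraically in \cite{LV}. For $\mathrm{Sp}_2$ we compute the first nontrivial block of our $K$-matrix, and find the factors of the Virasoro Kac determinant.

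\subsubsection{Scope} We treat quivers with potential, and not the more general stacks of \cite{DL}, such as sheaves on a projective surface. We do not prove a PBW theorem for the twisted Yangian. Nor do we identify its image in Corollary \ref{corX:ADHM} with a $W$-algebra as in \cite{BFN}, so the AGT conjecture of \cite[\S0.3]{DL} is not settled here.

\section{Hall modules and their coactions}

\noindent In this section we fix notation and prove the Yetter--Drinfeld identity in the form that we need, where the cocharacters may also act on the framing.

\subsection{Induction and restriction}

\subsubsection{} We work over $\Cb$ with rational coefficients, and use the Koszul sign rule. For a group $\Gamma$ acting on a smooth variety $X$ with an invariant function $f$, put
$$\Ht_\Gamma(X,f)\ =\ \bigoplus_{c\in\Cb}\Ht^\bullet_\Gamma(X,\varphi_{f-c}\Qb_X),$$
where the vanishing cycle functor is normalised by $\varphi_0=\mathrm{id}$. Only $c=0$ contributes when $f$ is homogeneous.

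We use the following standard properties \cite{KS,Da,He2}. This is a finitely generated $\Ht_\Gamma(\pt)$-module. It is unchanged by pulling back to an affine bundle. It has pullbacks and proper pushforwards, which satisfy the projection and self-intersection formulas. Finally, in the $T$-equivariant setting, the Thom--Sebastiani map is an isomorphism onto the cohomology of a product once we tensor with $\kk=\Frac\Ht_T(\pt)$.

\subsubsection{} Let $G$ be a product of general linear, orthogonal and symplectic groups. Let $N$ be a representation of $G\times\Gm\times T$ with an invariant function $f$, and put
$$\Hl\ =\ \Hl(G,N,f)\ =\ \Ht_{G\times\Gm\times T}(N,f)\otimes_{\Ht_T(\pt)}\kk.$$
The parameter of $\Gm$ is called $u$, and this factor is sometimes omitted. Let $\tk$ be the space of rational cocharacters of a maximal torus of $G$, and let $\Wl$ be the normaliser of this torus in $G$ modulo the torus. Write $E=N-\gk$ as a virtual representation, and $e(-)$ for the Euler class, which is the product of the weights.

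By a \textit{cocharacter} we mean an element $\lambda\in\tk\oplus\Qb$, that is, a rational cocharacter of $G\times\Gm$. It has a centraliser $G^\lambda$, a parabolic subgroup $P_\lambda\subseteq G$ and a stabiliser $\Wl_\lambda$. We write $N^\lambda$, $N^{\lambda\ge0}$, $E^{\lambda<0}$ and so on for the evident sums of weight spaces. Put $\Hl^\lambda=\Hl(G^\lambda,N^\lambda,f)$, and denote restriction by $x\mapsto x|_\lambda$.

\subsubsection{Induction} The space $\Hl^\lambda$ is also the critical cohomology of $G\times_{P_\lambda}N^{\lambda\ge0}$. Pushing forward to $N$ gives the \textit{Hall induction}
$$\Ind_\lambda\ :\ \Hl^\lambda\ \to\ \Hl,$$
which is transitive. For a $\Wl_\lambda$-invariant polynomial $c\in\kk[u][\tk]$, the projection formula and localisation on $G/P_\lambda$ give
\begin{equation}\label{eqn:Projection}
\Ind_\lambda(c\cdot x|_\lambda)\ =\ \Big(\sum_{\sigma\in\Wl/\Wl_\lambda}\sigma\big(c\,e(E^{\lambda<0})\big)\Big)\cdot x .
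\end{equation}

\subsubsection{Restriction} A cocharacter $\nu$ is central in $G^\nu\times\Gm$ and acts trivially on $N^\nu$. Multiplication by $\nu$ therefore defines a \textit{translation} $t_{z\nu}:\Hl^\nu\to\Hl^\nu[z]$, which shifts a weight $\alpha$ to $\alpha+z\alpha(\nu)$. Put
$$\Delta_\nu(z)x\ =\ \frac{t_{z\nu}(x|_\nu)}{t_{z\nu}\,e(E^{\nu<0})}\ \in\ \Hl^\nu((z^{-1})).$$
This makes sense because the denominator is a ratio of polynomials in $z$ with leading coefficients in $\Qb^\times$. The \textit{degree} of such a series is the largest power of $z$ that occurs.

The next formula is due to Hennecart \cite{He2} for connected groups, and it specialises to \cite[Theorem B]{DL}. We include a proof that covers the orthogonal groups.

\begin{prop}\label{prop:Mackey}
For cocharacters $\lambda,\nu$ and $y\in\Hl^\lambda$,
$$\Delta_\nu(z)\Ind_\lambda y\ =\sum_{\sigma\in\Wl_\nu\backslash\Wl/\Wl_\lambda}\Ind_{\sigma\lambda}\big(\rho_{\sigma\lambda,\nu}(z)\cdot\Delta_\nu(z)(\sigma y)\big),\hspace{7mm}\rho_{\lambda,\nu}(z)=t_{z\nu}\frac{e(E^{\lambda<0,\nu>0})}{e(E^{\lambda>0,\nu<0})}.$$
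On the right, $\Delta_\nu$ is computed for $(G^{\sigma\lambda},N^{\sigma\lambda})$ and $\Ind_{\sigma\lambda}$ for $(G^\nu,N^\nu)$.
\end{prop}
\begin{proof}
View $y$ as a class on $Y=G\times_{P_\lambda}N^{\lambda\ge0}$, and let $p:Y\to N$ be the projection. Restrict the equivariance to $\Gamma=G^\nu\times\Gm\times T$. Then add one more factor $\Gm$, with parameter $z$, acting through $\nu$. On fixed loci this last step is the translation $t_{z\nu}$.

Let $j:Y^\nu\to Y$ be the inclusion, with normal bundle $N_j$. The new factor acts on $Y\smallsetminus Y^\nu$ with finite stabilisers. The ordinary equivariant cohomology of this open set is thus finitely generated over $\Ht_\Gamma(\pt)$, so it is killed by a monic polynomial $q(z)$. It follows that $q$ kills the cone of the Gysin map of $j$ in the equivariant derived category, and hence kills the vanishing cycles of that cone. So $qy=j_*\beta$ for some class $\beta$. The self-intersection formulas give
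$$q\cdot j^*y\ =\ e(N_j)\,\beta,\hspace{12mm}q\cdot(p_*y)|_\nu\ =\ e(N^{\nu\ne0})\,p^\nu_*\beta,$$
where $p^\nu:Y^\nu\to N^\nu$ is the restriction of $p$. Inverting $q$ and $e(N_j)$ as Laurent series in $z^{-1}$, we get
$$(p_*y)|_\nu\ =\ p^\nu_*\Big(j^*y\cdot\frac{e(N^{\nu\ne0})}{e(N_j)}\Big).$$

The $G^\nu$-orbits on $(G/P_\lambda)^\nu$ are indexed by the double cosets $\sigma$. The part of $Y^\nu$ over such an orbit is the space that defines $\Ind_{\sigma\lambda}$ for $(G^\nu,N^\nu)$. There $N_j$ has class $\gk^{\sigma\lambda<0,\nu\ne0}+N^{\sigma\lambda\ge0,\nu\ne0}$, so the fraction above is $e(E^{\sigma\lambda<0,\nu\ne0})$. Dividing by $e(E^{\nu<0})$ gives the result.
\end{proof}

\subsection{Framed quivers with duality}

\subsubsection{} Let $Q$ be a finite quiver whose vertices are divided into \textit{gauge} and \textit{framing} vertices. Fix a duality structure as in \cite{DW,Yo}: an involution $\theta$ of $Q$ which reverses arrows and respects this division, together with compatible signs on the vertices and arrows. It defines a duality functor $\tau$ on representations, with $(\tau X)_i=X_{\theta i}^*$. A \textit{self-dual} representation is one with a compatible nondegenerate form.

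Let $T$ scale the arrows by $\theta$-invariant weights. Let $W$ be a $T$-invariant potential with $\tr W(\tau X)=\tr W(X)$.

\subsubsection{} A \textit{framing} $a$ is a finite dimensional representation of $T$ graded by the framing vertices. A \textit{self-dual framing} $w$ has in addition a $T$-invariant form of the prescribed type. For a dimension vector $d$ on the gauge vertices, let $\Rep(d,a)$ and $\Rep^\tau(d,w)$ be the vector spaces of representations and of self-dual representations. They are acted on by $\GL_d$ and by its isometry subgroup $G_d^\tau$. We do not divide by automorphisms of the framing. Put
$$H_a=\bigoplus_d\Hl\big(\GL_d,\Rep(d,a),\tr W\big),\hspace{8mm}M_w=\bigoplus_d\Hl\big(G^\tau_d,\Rep^\tau(d,w),\tfrac12\tr W\big).$$
The CoHA is $A=H_0$, and $A_+$ is its part with $d\ne0$.

Let $\bar a=\tau a$. We always view $a$ and $\bar a$ as the two halves of the hyperbolic framing $a\oplus\bar a$, so that $\bar{\bar a}=a$. Duality gives an isomorphism $\tau:H_a\to H_{\bar a}$. Hall induction gives associative products \cite{KS,Yo,DL}
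$$*\ :\ H_a\otimes H_b\ \to\ H_{a\oplus b},\hspace{12mm}*\ :\ H_a\otimes M_w\ \to\ M_{a\oplus w\oplus\bar a},$$
in which the left factor is the (isotropic) subobject. The induction $\Ind_\lambda$ for a general cocharacter is the iterated product of the weight blocks of $\lambda$, in decreasing order of weight.

\subsubsection{Coactions} Summing $\Delta_\nu(z)$ over the conjugacy classes of $\nu\in\tk$ with weights in $\{1,0,-1\}$ on the gauge spaces, respectively in $\{0,-1\}$, gives the \textit{vertex coactions}
$$\Delta(z):M_w\to(A\otimes M_w)((z^{-1})),\hspace{12mm}\Delta(z):H_a\to(H_a\otimes A)((z^{-1})).$$
The term $\nu=0$ contributes $1\otimes m$, respectively $h\otimes1$. These are the coactions of \cite{DL,JKL} with one spectral parameter, normalised so that we divide by the Euler class.

In this setting the double cosets of Proposition \ref{prop:Mackey} are the ways of grading the gauge spaces simultaneously by the weights of $\lambda$ and $\nu$. Applied to $\Delta(z)(x*m)$ with $x\in A$, the proposition is the twisted Yetter--Drinfeld identity, and $\rho$ is its braiding factor.

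\subsubsection{Spectral parameters} Let $a(u)$ be the framing $a$ on which an extra factor $\Gm$ acts by scaling. Scaling all gauge and framing spaces together acts trivially on $\Rep(d,a)$. So pullback along the map $\GL_d\times\Gm\to\GL_d$, $(g,s)\mapsto gs^{-1}$, gives an isomorphism
$$H_a[u]\ \simeq\ H_{a(u)},\hspace{12mm}h\ \mapsto\ h(u).$$
It satisfies $(h*h')(u)=h(u)*h'(u)$. For $a=0$ it is the automorphism of $A[u]$ that shifts all Chern roots by $-u$. When several spectral parameters occur, we absorb all but one of them into $T$.

\section{Fusion and the reflection equation}

\noindent In this section we prove Theorem \ref{thmX:Fusion}. The quiver and the potential are arbitrary.

\subsection{The fusion isomorphism}

\subsubsection{} We treat two cases together. Either $M=M_w$ and $M^+=M_{a(u)\oplus w\oplus\bar a(-u)}$, or $M=H_b$ and $M^+=H_{a(u)\oplus b}$. The Hall product induces
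$$\Psi_{a(u)}\ :\ H_{a(u)}\otimes_AM\ \to\ M^+.$$
Let $\pi:H_a\to\bar H_a=H_a/(H_a*A_+)$ be the quotient map. Choose a complement $C\subseteq H_a$ to its kernel, graded by dimension vector and parity.

\begin{lem}\label{lem:Ideal}
Let $J\subseteq\kk[u][\tk]$ be the ideal generated by the classes $e(N^{\lambda<0})$, for $\lambda$ in some set of cocharacters. Then $(J\cap\kk[u][\tk]^{\Wl})\cdot\Hl$ lies in the sum of the images of these $\Ind_\lambda$.
\end{lem}
\begin{proof}
An invariant element of $J$ is a sum of terms $\sum_{\sigma\in\Wl}\sigma(c'e(N^{\lambda<0}))$. Apply \eqref{eqn:Projection} with $c=e(\gk^{\lambda<0})\sum_{\sigma\in\Wl_\lambda}\sigma c'$.
\end{proof}

\begin{cor}\label{cor:Finite}
The space $\bar H_a$ is finite dimensional in each dimension vector.
\end{cor}
\begin{proof}
Use Lemma \ref{lem:Ideal} without the factor $\Gm$, for all $\lambda\in\tk$ that have a negative weight on the gauge spaces. The images of these $\Ind_\lambda$ lie in $H_a*A_+$.

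Let $x$ be a zero of $J$, and consider the weights of $N$ which vanish at $x$. Their restrictions to $\tk$ must span $\tk^*$. Otherwise they all kill some $\lambda\ne0$, which has a negative weight after changing its sign if necessary, and then $e(N^{\lambda<0})$ is nonzero at $x$. So $J$ has finitely many zeros, and hence finite codimension. The claim follows because $\Hl$ is finitely generated over $\kk[\tk]^\Wl$.
\end{proof}

\subsubsection{} We now define the map that will invert $\Psi_{a(u)}$. Consider the cocharacters $\nu$ which have weight $1$ on $\Gm$ and on a graded subspace of the gauge spaces. In the self-dual case this subspace is isotropic and $\nu$ has weight $-1$ on its dual. All other gauge weights are $0$.

For such $\nu$, the space $\Hl^\nu$ is a graded piece of $(H_a\otimes M)[u]$, on which $t_{z\nu}$ acts by $u\mapsto u+z$. Sum the maps $(\pi\otimes1)\Delta_\nu(z)$ over conjugacy classes of $\nu$, set $u=0$, and rename $z$ as $u$. This gives a $\kk[u]$-linear map
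$$S\ :\ M^+\ \to\ (\bar H_a\otimes M)((u^{-1})),$$
which extends to $M^+\otimes\kk(u)$.

\begin{lem}\label{lem:S}
Let $h\in H_a$ and $m\in M$, and write $\Delta(u)h=\sum h_{(0)}\otimes h_{(1)}$. Then
$$S(h(u)*m)\ =\ \sum\pi(h_{(0)})\otimes(h_{(1)}*m).$$
In particular it equals $\pi(h)\otimes m$ plus terms whose first factor has smaller dimension vector than $h$.
\end{lem}
\begin{proof}
Apply Proposition \ref{prop:Mackey}, where $\lambda$ has weight $1$ on the block of $h$ and weight $0$ on that of $m$. In each term, $h$ is restricted to blocks $h_+,h_0,h_-$ of $\nu$-weights $1,0,-1$, with the framing in $h_+$. The block $h_-$ occurs only in the self-dual case. Likewise $m$ is restricted to blocks $m_+,m_0$. The first tensor factor of the term is the Hall product of the blocks $h_+$, $m_+$, $\tau h_-$, in that order. So $\pi$ kills the term unless $m_+$ and $h_-$ have dimension zero.

In the remaining terms the pair $(\lambda,\nu)$ has weights among $\pm(1,1)$, $\pm(1,0)$ and $(0,0)$ on the gauge and framing spaces. No difference of two of these has entries of opposite signs, so $\rho=1$. On the block of $h$, the cocharacter $\nu$ differs by an overall scaling from the one with weights $0,-1$ that defines the coaction on $H_a$. This gives the formula.
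\end{proof}

\begin{theorem}\label{thm:Fusion}
After tensoring with $\kk(u)$, both of the maps
$$C\otimes M\ \to\ H_{a(u)}\otimes_AM\ \xrightarrow{\ \Psi_{a(u)}\ }\ M^+$$
are isomorphisms. Here the first map is $c\otimes m\mapsto c(u)\otimes m$.
\end{theorem}
\begin{proof}
Induction on the dimension vector gives $H_a=C*A$. Since $x\mapsto x(u)$ is an automorphism of $A[u]$, the first map is surjective. By Lemma \ref{lem:S}, the composite followed by $S$ is unitriangular. So the composite is injective, and it remains to show that $\Psi_{a(u)}$ is surjective.

Fix a dimension vector of $M^+$, and consider all cocharacters $(\lambda,1)$ with $\lambda\in\tk$. Each $\Ind_{(\lambda,1)}$ is an iterated Hall product in which $a$ lies in the block of weight $1$, and $w$ or $b$ lies in the block of weight $0$. Multiply together the blocks of positive weight, and separately the other blocks. This shows that $\Ind_{(\lambda,1)}$ lands in the image of $\Psi_{a(u)}$. By Lemma \ref{lem:Ideal}, it is enough to show that the classes $e(N^{(\lambda,1)<0})$ generate the unit ideal of $\kk(u)[\tk]$.

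Let $L$ be an algebraic closure of $\kk(u)$, and let $x\in\tk\otimes L$. Choose a $\Qb$-linear map $\ell:L\to\Qb$ which sends $u$ to $1$ and kills the characters of $T$. Put $\lambda=(1\otimes\ell)x$. For every weight $\alpha$ of $N$ we have $\ell(\alpha(x))=\alpha(\lambda,1)$. So no weight of $N^{(\lambda,1)<0}$ vanishes at $x$. The classes therefore have no common zero.
\end{proof}

\subsection{The reflection equation}

\subsubsection{} The product $H_{a(u)}\otimes_AH_{b(v)}\to H_{a(u)\oplus b(v)}$ is an isomorphism over $\kk(u,v)$, and so is the product in the other order. Let $R_{ab}(u-v)$ be the first followed by the inverse of the second. It is a map of $A$-bimodules. It depends only on $u-v$, up to translation, because translation is multiplicative. Similarly we put
$$K_a(u)\ =\ \Psi_{\bar a(-u)}^{-1}\,\Psi_{a(u)}\ :\ H_{a(u)}\otimes_AM_w\ \to\ H_{\bar a(-u)}\otimes_AM_w,$$
which is a map of left $A$-modules over $\kk(u)$.

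\begin{theorem}\label{thm:Reflection}
The maps $R$ satisfy the Yang--Baxter equation, and $K_{\bar a}(-u)K_a(u)=1$. The reflection equation \eqref{eqn:RE} holds on $H_{a(u)}\otimes_AH_{b(v)}\otimes_AM_w$, where $R$ acts on the first two factors and $K$ on the last two.
\end{theorem}
\begin{proof}
The relation $K_{\bar a}(-u)K_a(u)=1$ holds by definition. There are eight ways to choose one of $a(u),\bar a(-u)$ and one of $b(v),\bar b(-v)$, and to put the two in order. For each choice $(c,c')$, two applications of Theorem \ref{thm:Fusion} show that the Hall product is an isomorphism over $\kk(u,v)$
$$H_c\otimes_AH_{c'}\otimes_AM_w\ \simeq\ M_{a(u)\oplus b(v)\oplus w\oplus\bar b(-v)\oplus\bar a(-u)}.$$
By associativity, $R$ is the transition map from $(c,c')$ to $(c',c)$, and $K$ is the transition map from $(c,c')$ to $(c,\bar c')$. So both sides of \eqref{eqn:RE} are the transition map from $(a,b)$ to $(\bar a,\bar b)$. The Yang--Baxter equation follows in the same way from the six orderings of three framings.
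\end{proof}

\subsubsection{Remark} We have $K_{\bar a}(-u)=(S\Psi_{a(u)})^{-1}(S\Psi_{\bar a(-u)})$. The first factor is the inverse of the unitriangular map of Lemma \ref{lem:S}, and the second is computed by Proposition \ref{prop:Mackey}. So $K$ depends on $M_w$ only through its twisted Yetter--Drinfeld structure: the action, the coaction, and multiplication by tautological classes.

\section{Coinvariants of the vertex coaction}\label{sec:Coinvariants}

\noindent In this section we show that the coinvariants generate the Hall module and are preserved by fusion. From now on we make the following assumption.

\begin{assSym}
For all dimensions of the gauge and framing spaces, the space of representations is isomorphic to its dual as a module over the product of the general linear groups of all vertices. Likewise the space of self-dual representations is isomorphic to its dual as a module over the isometry group.
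\end{assSym}

There is no condition on $T$ or $W$. The assumption implies that the weights of $E$, restricted to $\tk\oplus\Qb$, are invariant under negation. So the weights of $E^{\lambda<0,\nu>0}$ restrict to the negatives of those of $E^{\lambda>0,\nu<0}$, and
\begin{equation}\label{eqn:Rho}
\rho_{\lambda,\nu}(z)\ =\ \pm1+O(z^{-1}).
\end{equation}
We define the \textit{coinvariants} by
\begin{align*}
V_w\ &=\ \{m\in M_w:\Delta(z)m=1\otimes m+O(z^{-1})\},\\
F_a\ &=\ \{h\in H_a:\Delta(z)h=h\otimes1+O(z^{-1})\}.
\end{align*}

\subsection{Generation}

\subsubsection{} Let $\Hl$ be the piece of $H_a$ or $M_w$ with a fixed dimension vector, and let $x_i$ be the standard coordinates on $\tk$. A \textit{flat} is an intersection of hyperplanes $x_i=0$ and $x_i=x_j$, and also $x_i=-x_j$ in the self-dual case. The whole space $\tk$ counts as a flat. We call $\nu\in\ak$ \textit{generic} if $\ak$ is the smallest flat containing $\nu$. The group $G^\nu$ and the spaces $N^\nu$, $\Hl^\nu$ then depend only on $\ak$, and we write $G^\ak$, $N^\ak$, $\Hl^\ak$. By Assumption Sym, the rank $n_\ak$ of $E^{\nu<0}$ also depends only on $\ak$.

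Restricting $x\in\Hl$ and translating along $\ak$ gives a polynomial function $P_\ak(x)$ on $\ak$ with values in $\Hl^\ak$. Put
$$\delta_\ak(x)\ =\ \deg P_\ak(x)-n_\ak,\hspace{12mm}\delta(x)\ =\ \max_{\ak\ne0}\delta_\ak(x).$$
Then $\delta_\ak(x)$ is the largest degree of $\Delta_\nu(z)x$ for generic $\nu\in\ak$. For $\ak\subseteq\ck$ we also write $P_\ck$ for restriction and translation starting from $\Hl^\ak$. Functoriality gives
\begin{equation}\label{eqn:TwoStep}
P_\ck(x)(\xi+\eta)\ =\ P_\ck\big(P_\ak(x)(\xi)\big)(\eta),\hspace{12mm}\xi\in\ak,\ \eta\in\ck.
\end{equation}

\begin{prop}\label{prop:Generation}
Choose a generic $\lambda_\ak$ in each nonzero flat $\ak$. Then
$$\Hl\ =\ \{x:\delta(x)<0\}\ +\ \sum_{\ak\ne0}\Ind_{\lambda_\ak}\Hl^\ak.$$
\end{prop}
\begin{proof}
Suppose that $\delta=\delta(x)\ge0$. We will lower $\delta$ by subtracting induced classes. Let $\ak$ be maximal among the flats with $\delta_\ak(x)=\delta$, and put $\lambda=\lambda_\ak$. Let $P$ be the top homogeneous part of $P_\ak(x)$. Let $\varepsilon$ be the product of the restrictions to $\ak$ of the weights of $E^{\lambda<0}$, taken with their signed multiplicities. Then $\Phi=P/\varepsilon$ is a homogeneous rational function of degree $\delta$.

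\textit{Step 1: $\Phi$ is a polynomial.} If $\dim\ak=1$, this holds because $\delta\ge0$. Otherwise any pole of $\Phi$ lies along a nonzero flat $\bk$ of codimension one in $\ak$. By \eqref{eqn:TwoStep} for $\bk\subseteq\ak$, the polynomial $P_\ak(x)$ has degree at most $\deg P_\bk(x)$ in the directions of $\bk$. So $P$ vanishes along $\bk$ to order at least
$$\deg P_\ak(x)-\deg P_\bk(x)\ \ge\ n_\ak-n_\bk.$$
By Assumption Sym, the right side is the order of $\varepsilon$ along $\bk$.

\textit{Step 2: a lift of $\Phi$.} The coefficients of $\Phi$ and of $P$ span the same subspace of $\Hl^\ak$. Let $c$ lie in this subspace. Comparing total degrees in \eqref{eqn:TwoStep} gives
$$\deg P_\ck(c)\ \le\ \deg P_\ck(x)-\deg P_\ak(x)$$
for every flat $\ck\supseteq\ak$. Taking $\ck=\ak$ shows that $c$ is invariant under translation along $\ak$. For $\ck\supsetneq\ak$, the maximality of $\ak$ gives $\deg P_\ck(c)<n_\ck-n_\ak$.

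The determinants of the general linear blocks of $G^\ak$ restrict to coordinates on $\ak$. Substituting their first Chern classes for these coordinates in $\Phi$ gives a class $y\in\Hl^\ak$. The top homogeneous part of $P_\ak(y)$ is $\Phi$, and
\begin{equation}\label{eqn:Lift}
\deg P_\ck(y)\ <\ \delta+n_\ck-n_\ak\hspace{10mm}\text{for }\ck\supsetneq\ak.
\end{equation}

\textit{Step 3: the restrictions of $\Ind_\lambda y$.} Let $\nu$ be generic in a nonzero flat $\bk$, and apply Proposition \ref{prop:Mackey}. Let $\ck$ be the smallest flat containing $\sigma\ak$ and $\bk$. By \eqref{eqn:Rho}, the term of $\sigma$ has degree at most $\deg P_\ck(\sigma y)-(n_\ck-n_\ak)$. This is at most $\delta$, and by \eqref{eqn:Lift} it is less than $\delta$ unless $\bk\subseteq\sigma\ak$.

Now take $\bk=\ak$. Only the terms with $\sigma\ak=\ak$ can have degree $\delta$. Let $k\ge1$ be their number, which is the index of $\Wl_\lambda$ in the stabiliser of $\ak$. Each of them equals
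$$t_{z\nu}\Big(\sigma\big(e(E^{\lambda<0})\,y\big)\big/e(E^{\nu<0})\Big).$$
The leading part of the numerator is $\sigma(\varepsilon\Phi)=\sigma P$. This equals $P$, because $x$ is a $G$-equivariant class. So each of these terms has the same coefficient of $z^\delta$ as $\Delta_\nu(z)x$.

\textit{Step 4: descent.} Put $x'=x-k^{-1}\Ind_\lambda y$. Then $\delta(x')\le\delta$ and $\delta_\ak(x')<\delta$. Moreover $\delta_\bk(x')=\delta$ forces either $\delta_\bk(x)=\delta$ or $\bk\subseteq\sigma\ak$ for some $\sigma$. Consider the finite, $\Wl$-stable set of flats that are contained in a flat $\bk$ with $\delta_\bk=\delta$. In passing from $x$ to $x'$, this set loses $\ak$ and gains nothing. After finitely many steps it is empty, and $\delta$ has dropped.
\end{proof}

\begin{cor}\label{cor:Generation}
\leavevmode
\begin{enumerate}
\item We have $M_w=A*V_w$.
\item We have $H_a=F_a\oplus(H_a*A_+)$. For every $f\in F_a$ and every nonzero $\nu\in\tk$, the series $\Delta_\nu(z)f$ has negative degree. In particular $\tau F_a=F_{\bar a}$.
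\end{enumerate}
\end{cor}
\begin{proof}
A class with $\delta<0$ is a coinvariant. For $M_w$, each $\Ind_{\lambda_\ak}$ lands in $A_+*M_w$. So $M_w=V_w+A_+*M_w$, and (1) follows by induction on the dimension vector.

For $H_a$, choose each $\lambda_\ak$ so that its nonzero weights are negative. Then $\Ind_{\lambda_\ak}$ lands in $H_a*A_+$, and so $H_a=\{\delta<0\}+H_a*A_+$. To prove (2), it is now enough to show that $F_a\cap(H_a*A_+)=0$.

Let $h=\sum c_i*x_i$ be nonzero, where the $c_i$ form a homogeneous basis of $C$ and $x_i\in A_+$. Apply Lemma \ref{lem:S} with $M=A$:
$$(\pi\otimes1)\Delta(u)h\ =\ S(h(u))\ =\ \sum_iS\big(c_i(u)*x_i(u)\big).$$
Choose a maximal dimension vector among the $c_i$ with $x_i\ne0$. The corresponding component of the right side is $\sum\pi(c_i)\otimes x_i(u)$, summed over the $c_i$ of that dimension vector. This is a nonzero polynomial in $u$ with values in $\bar H_a\otimes A_+$. So $h\notin F_a$.
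\end{proof}

\subsection{Fusion of coinvariants}

\subsubsection{} We may now take $C=F_a$ in Theorem \ref{thm:Fusion}. Let $V\subseteq M$ denote $V_w$ or $F_b$, and let $V^+$ be the space of coinvariants in $M^+\otimes\kk(u)$.

\begin{theorem}\label{thm:FusionCoinvariants}
The isomorphism $F_a\otimes M\otimes\kk(u)\simeq M^+\otimes\kk(u)$ restricts to an isomorphism $F_a\otimes V\otimes\kk(u)\simeq V^+$.
\end{theorem}
\begin{proof}
We give the proof for $M=M_w$. The other case is the same, with $A$ on the right.

Let $x=\sum f_i(u)*m_i$, where the $f_i$ form a homogeneous basis of $F_a$ and $m_i\in M\otimes\kk(u)$. Expand $\Delta(z)x-1\otimes x$ by Proposition \ref{prop:Mackey}. In each term the cocharacter $\nu$ is nonzero on the block of $f_i$ or on the block of $m_i$. By \eqref{eqn:Rho}, the degree of the term is at most the sum of the degrees of the two restrictions. If $\nu$ is nonzero on the block of $f_i$, then the restriction of $f_i$ has negative degree by Corollary \ref{cor:Generation}. Hence if all the $m_i$ are coinvariants, every term has negative degree and $x\in V^+$.

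Suppose instead that the largest degree $\delta$ of the series $\Delta(z)m_i-1\otimes m_i$ is nonnegative. Write their coefficients of $z^\delta$ as $\sum_jx_j\otimes m_{ij}$, where the $x_j$ form a homogeneous basis of $A_+$. The terms in which $\nu$ is nonzero on the block of $f_i$ have degree less than $\delta$. So the coefficient of $z^\delta$ in $\Delta(z)x-1\otimes x$ is
$$\sum_{i,j}\pm\,x_j\otimes\big(f_i(u)*m_{ij}\big),$$
where the signs are constant on homogeneous components. This is nonzero by Theorem \ref{thm:Fusion}. So $x\notin V^+$.
\end{proof}

\section{Twisted Yangians}

\noindent In this section we restrict the $R$- and $K$-matrices to the coinvariants and complete the proof of Theorem \ref{thmX:Yangian}.

\subsection{Behaviour at infinity}

\subsubsection{} By Theorem \ref{thm:FusionCoinvariants}, the maps of Theorem \ref{thm:Reflection} restrict to
$$R_{ab}(u):F_a\otimes F_b\to F_b\otimes F_a\otimes\kk(u),\hspace{8mm}K_a(u):F_a\otimes V_w\to F_{\bar a}\otimes V_w\otimes\kk(u).$$
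These still satisfy the relations of that theorem. They preserve the total dimension vector, which for $K$ is $d'+\theta d'+d''$ on the product of the pieces of dimensions $d'$ and $d''$. The spaces $F_a$ have finite dimensional graded pieces by Corollary \ref{cor:Finite}.

\begin{prop}\label{prop:Infinity}
On $F_a\otimes F_b$ and on $F_a\otimes V_w$ we have
\begin{equation}\label{eqn:Infinity}
R_{ab}(u)\ =\ \pm\,\mathrm{flip}+O(u^{-1}),\hspace{12mm}K_a(u)\ =\ \pm\,\tau\otimes1+O(u^{-1}),
\end{equation}
where the signs depend only on the framings and dimension vectors.
\end{prop}
\begin{proof}
By Lemma \ref{lem:S}, we have $S\Psi_{a(u)}=\pi\otimes1+O(u^{-1})$ on $F_a\otimes M$. Let $g\in F_{\bar a}$ and $m\in V_w$, and compute $S(g(-u)*m)$ by Proposition \ref{prop:Mackey}.

A term has negative degree if $\nu$ is nonzero on the block of $m$. By Corollary \ref{cor:Generation}, it also has negative degree if $\nu$ is not constant on the block of $g$, including its framing. In the one remaining term, $\nu$ has weight $-1$ on the whole block of $g$ and weight $0$ on that of $m$. By \eqref{eqn:Rho} this term is $\pm\pi(\tau g)\otimes m+O(u^{-1})$, where the sign is the parity of the rank of $E^{\nu<0}$.

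As $\pi$ is injective on $F_a$, comparing leading coefficients gives
$$K_{\bar a}(-u)(g\otimes m)\ =\ \pm\,\tau g\otimes m+O(u^{-1}).$$
Exchanging $a$ and $\bar a$ gives the claim for $K$. For $R$, apply the same argument to $S(f'*f(u))$ with $f'\in F_b$ and $f\in F_a$.
\end{proof}

\subsubsection{Comparison with stable envelopes}\label{sssec:Comparison} The following comparison identifies $R$, and is not used in the proofs of Theorems \ref{thmX:Fusion} and \ref{thmX:Yangian}. Suppose that there are no arrows between framing vertices. Restriction to the quiver variety, which is the locus of representations generated by the framing, kills $H_a*A_+$. The nonabelian stable envelope of \cite{COZZ1} is the unique section of this restriction that satisfies degree bounds along the cocharacters of the unstable strata. These bounds are among those of Corollary \ref{cor:Generation}. So $F_a$ lies in the image of that section, and equals it because $F_a$ is a complement to $H_a*A_+$.

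By \cite[Theorem 1.2]{COZZ1}, nonabelian stable envelopes intertwine stable envelopes with Hall induction. Thus $R$ is the $R$-matrix of critical stable envelopes. For a tripled quiver with its cubic potential, it is the Maulik--Okounkov $R$-matrix, up to the signs of a polarisation \cite[Theorem 1.4]{COZZ1}; see also \cite{BD}.

\subsection{The twisted Yangian action}

\subsubsection{} The Yangian is generated by the matrix coefficients of $R$ \cite{MO,COZZ2}. Following \cite{Sk,Ol}, and \cite{Li,Na} in the geometric setting, the twisted Yangian is defined by the reflection equation for $R$. Since $F_a$ may be infinite dimensional, we state the definition in terms of modules.

\begin{defn}\label{defn:Yangian}
A \textit{module over the twisted Yangian} is a vector space $U$, graded by parity and by self-dual dimension vectors, with maps
$$K_a(u)\ :\ F_a\otimes U\ \to\ F_{\bar a}\otimes U\otimes\kk(u)$$
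for all framings $a$. These preserve the total dimension vector, and satisfy \eqref{eqn:RE}, \eqref{eqn:Infinity} and $K_{\bar a}(-u)K_a(u)=1$. The generators of the twisted Yangian act as the matrix coefficients of their expansions at $u=\infty$.
\end{defn}

The coideal structure of the twisted Yangian is Sklyanin's formula \cite{Sk}. It equips the tensor product $F_b(v)\otimes U$ with the $K$-matrices
\begin{equation}\label{eqn:Coideal}
R_{b\bar a}(u+v)\,K_a(u)\,R_{ab}(u-v)\ :\ F_a\otimes F_b\otimes U\ \to\ F_{\bar a}\otimes F_b\otimes U\otimes\kk(u,v).
\end{equation}

\begin{theorem}\label{thm:Yangian}
For every self-dual framing $w$, the space $V_w$ is a module over the twisted Yangian. The Hall action is an isomorphism of modules over $\kk(v)$
$$F_b(v)\otimes V_w\ \simeq\ V_{b(v)\oplus w\oplus\bar b(-v)}.$$
\end{theorem}
\begin{proof}
The first claim follows from Theorems \ref{thm:Reflection} and \ref{thm:FusionCoinvariants} and Proposition \ref{prop:Infinity}. The Hall action is an isomorphism of vector spaces by Theorem \ref{thm:FusionCoinvariants}. In the notation of the proof of Theorem \ref{thm:Reflection}, it identifies the $K$-matrix of the right side with the transition map from $(a,b)$ to $(\bar a,b)$. Passing through $(b,a)$ and $(b,\bar a)$ shows that this map is \eqref{eqn:Coideal}.
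\end{proof}

\subsubsection{Remark} By Theorem \ref{thm:Fusion} with $C=F_a$, the $K$-matrices are defined on all of $F_a\otimes M_w$. They satisfy the reflection equation there with the same $R$-matrix. The coinvariants are needed only for the normalisation \eqref{eqn:Infinity}.

\section{Example: orthosymplectic instantons}\label{sec:ADHM}

\noindent In this section we prove Corollary \ref{corX:ADHM} and compute a block of the $K$-matrix.

\subsection{The ADHM quiver}

\subsubsection{} Let $Q$ have one gauge vertex and one framing vertex, carrying forms of opposite symmetry. At the gauge vertex there are self-adjoint loops $B_1,B_2$ of weights $t_1,t_2$, and a skew-adjoint loop $\omega$ of weight $-\hbar$, where $\hbar=t_1+t_2$. The framing arrows $I,J$ have weight $\hbar/2$ and are exchanged by the duality. The potential is
$$W\ =\ \omega\big([B_1,B_2]+IJ\big).$$
By dimensional reduction \cite{Da,DL}, the module $M_w$ is the Borel--Moore homology of the ADHM stack of instantons for the isometry group of $w$.

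Assumption Sym holds because $\theta$ fixes the vertices. For $a=\Cb$, section \ref{sssec:Comparison} identifies $F_a$ with the Fock space $F$, and $R$ with the $R$-matrix of the affine Yangian of $\mathfrak{gl}_1$. Under a maximal flavour torus we have
$$w\ =\ w_0\oplus\bigoplus_{i=1}^r\big(a(u_i)\oplus\bar a(-u_i)\big),\hspace{12mm}\dim w_0\le1.$$
Corollary \ref{corX:ADHM} now follows from Corollary \ref{cor:Generation} and $r$ applications of Theorem \ref{thm:Yangian}.

\subsection{A block of the $K$-matrix}

\subsubsection{} Take the symplectic framing $a(u)\oplus\bar a(-u)$ of dimension two, and the gauge group $\mathrm O_2$, with Chern roots $\pm x$. For this group and for $\GL_1$, the potential is divisible by the scalar $\omega$. The equivariant cohomology of its nonzero fibres is therefore killed by $\hbar$. So over $\kk$ the natural map to ordinary cohomology is an isomorphism, and we may compute Hall products by \eqref{eqn:Projection}.

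The coinvariants for $\mathrm O_2$ are the even polynomials in $x$ of degree less than four, so they have basis $x^2,1$. The corresponding piece of $F\otimes V_0$ has a basis $\mathbf e_1,\mathbf e_2$. Here $\mathbf e_1$ is the class $1$ for $\GL_1$ tensored with the vacuum, and $\mathbf e_2$ is the vacuum tensored with the class $1$ for the unframed group $\mathrm O_2$. With $c=\hbar/2-u$,
\begin{align*}
\Psi_{a(u)}\mathbf e_1\ &=\ \sum_{\pm}(t_1\pm2x)(t_2\pm2x)(c\pm x)\ =\ (8c+4\hbar)\,x^2+2c\,t_1t_2,\\
\Psi_{a(u)}\mathbf e_2\ &=\ c^2-x^2.
\end{align*}
The determinant of this map is
$$D(u)\ =\ (t_1+t_2-2u)(2t_1+t_2-2u)(t_1+2t_2-2u).$$
The map $\Psi_{\bar a(-u)}$ is obtained by changing the sign of $u$. Hence $\det K_a(u)=D(u)/D(-u)$ on this block, and the coefficient of $\mathbf e_1$ in $K_a(u)\mathbf e_2$ is $-2\hbar u/D(-u)$.

In particular $K_a(u)$ changes the dimension vectors of the two tensor factors, which an abelian braiding cannot do. The product $D(u)D(-u)$ is proportional to the level two Kac determinant of the Virasoro algebra at conformal weight $(\hbar^2-4u^2)/4t_1t_2$. This agrees with the AGT prediction for $\mathrm{Sp}_2=\mathrm{SL}_2$.

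\end{document}
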